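# A Complexity Dichotomy for Epistemic Uncertainty in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ambiguity-averse MDP the transition kernel is random, and a policy is scored by a risk measure of its expected return. We determine exactly which monotone, translation-invariant, law-invariant risk measures can be optimized efficiently when the uncertainty is independent across states. If the kernel is redrawn at every period, they are the measures $\max\{\operatorname{ess\,inf},\ \mathbb E-b,\ \operatorname{ess\,sup}-c\}$. If it is drawn once, the middle term must be absent. For every other risk measure, approximating the optimal value is NP-hard. For VaR, CVaR and the entropic measures it is PSPACE-hard, and with a kernel drawn once even the values $\varepsilon$ and $1-\varepsilon$ are PSPACE-hard to tell apart. The same classification describes exactly when stationary policies are optimal.

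## 1. Introduction

The transition probabilities of a Markov decision process (MDP) are usually estimated, and a policy should be judged with the estimation error in mind. Robust MDPs use the worst plausible kernel. They can be solved efficiently under rectangularity (Iyengar, 2005; Nilim & El Ghaoui, 2005; Wiesemann et al., 2013), but they are conservative. This has motivated criteria based on the mean, a quantile or the CVaR of the return (Delage & Mannor, 2010; Lobo et al., 2020; Steimle et al., 2021).

Benyamine et al. (2026a) place these criteria in one framework and ask whether it contains new tractable models. They prove that Bellman equations hold only for the worst case, the best case and, for resampled kernels, the mean. Their theorem concerns one method. It leaves open whether state augmentation, gradient methods or some other algorithm could handle further risk measures. They also ask whether Bellman equations are equivalent to the optimality of stationary policies.

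We settle both questions. Our **contributions** are the following.

- **A dichotomy.** Every monotone, translation-invariant, law-invariant risk measure is either solved by at most three runs of value iteration, or NP-hard to approximate. We identify the first class explicitly. No convexity, continuity or computability is assumed.
- **PSPACE-hardness.** With static kernels, any dependence on more than the two extreme returns is PSPACE-hard to approximate within a constant. With resampled kernels, any dependence on more than the extremes and the mean is PSPACE-hard to approximate within an inverse polynomial.
- **Policy structure.** Stationary policies are optimal from a given initial state exactly for the tractable measures. Outside this class even time-dependent Markov policies are suboptimal. The class is strictly larger than the one with Bellman equations.

All the lower bounds hold for priors that are independent across states and have convex support, which is the setting where robust MDPs are easy. Sections 2 and 3 set up the problem and Section 4 states the results. Appendix A discusses earlier work, and the other appendices contain the proofs.

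**Notations.** $L_c^\infty$ is the set of bounded random variables with convex support, and $\delta_x$ is a Dirac mass. We write $\le_{\rm st}$ for first-order stochastic dominance and $\le_{\rm cx}$ for the convex order.

## 2. Preliminaries

### 2.1 Ambiguity-averse MDPs

An instance $\mathsf M=(\mathcal S,\mathcal A,r,\nu,\gamma,s_0)$ has finite state and action sets, rewards $r(s,a,s')$, a discount factor $\gamma<1$, an initial state $s_0$, and a law $\nu$ on transition kernels. As in the class $\mathcal M_c$ of Benyamine et al. (2026a), $\nu$ has convex support and the rows $\tilde P(s,\cdot,\cdot)$, $s\in\mathcal S$, are independent. Kernels are **static** if one draw from $\nu$ is used forever, and **resampled** if each period has an independent draw.

For a randomized history-dependent policy $\pi\in\Pi_{\sf H}$, let
$$\tilde G^\pi=\mathbb E^{\pi,\tilde P}_{s_0}\Big[\sum_{t\ge0}\gamma^t r(\tilde S_t,\tilde A_t,\tilde S_{t+1})\Big].$$
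The expectation is over trajectories only, so $\tilde G^\pi$ is a function of the random kernels. It is a continuous function on a compact connected support, so $\tilde G^\pi\in L^\infty_c$. A policy is **Markov** if it uses only the current state and time, and **stationary** if it uses only the current state.

### 2.2 Risk measures

Throughout, a **risk measure** is a map $\rho:L_c^\infty\to\mathbb R$ that depends only on the law of its argument, is monotone for $\le_{\rm st}$, and satisfies $\rho(\tilde X+z)=\rho(\tilde X)+z$ for $z\in\mathbb R$. We normalize $\rho(0)=0$. It follows that $\rho$ is 1-Lipschitz for the uniform distance between quantile functions.

The *standard measures* are $\mathsf{VaR}_\alpha$, $\mathsf{CVaR}_\alpha$ and $\mathsf{EVaR}_\alpha$ with $0<\alpha<1$, and $\mathsf{ERM}_\beta$ with $\beta\in\mathbb R\setminus\{0\}$, as defined in Benyamine et al. (2026a).

## 3. The Optimization Problem

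### 3.1 Encoding and hardness

We fix $\rho$ and study
$$\operatorname{opt}(\mathsf M)=\sup_{\pi\in\Pi_{\sf H}}\rho(\tilde G^\pi).$$
For computational statements all data are rational. The prior at a state is given by rows $P^1,\dots,P^k$ and probabilities $p_0>0$, $p_1,\dots,p_k$. With probability $p_i$ the row is $P^i$, and with probability $p_0$ it is a convex combination of the listed rows with uniformly random weights. The support is therefore a polytope.

We say that approximation is **hard** for a complexity class if every problem in the class can be solved in polynomial time with an oracle that returns $\operatorname{opt}(\mathsf M)$ within $\varepsilon$. In all our oracle calls, $1/\varepsilon$, $1/(1-\gamma)$ and $\max|r|$ are polynomially bounded. Hardness therefore excludes fully polynomial approximation schemes, unless $\mathsf P=\mathsf{NP}$.

### 3.2 Envelopes

**Definition 3.1.** For $b,c\in[0,\infty]$, the *envelope* $\rho_{b,c}$ is
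$$\rho_{b,c}(\tilde X)=\max\{\operatorname{ess\,inf}\tilde X,\ \mathbb E\tilde X-b,\ \operatorname{ess\,sup}\tilde X-c\}.$$
Every envelope is *admissible* for resampled kernels. The envelopes $\rho_{\infty,c}$ are *admissible* for static kernels.

**Example 3.2.** Under $\rho_{\infty,c}$, the agent plays the robust policy unless the optimistic value exceeds the robust value by more than $c$. In that case it plays the optimistic policy. For $0<c<\infty$ this measure has no Bellman equation, by Theorem 4.4 of Benyamine et al. (2026a).

**Table 1.** Complexity of approximating the optimal value, with $0<\lambda<1$. A star means hardness within an additive constant.

| Risk measure | Static kernels | Resampled kernels |
|---|---|---|
| $\operatorname{ess\,inf}$, $\operatorname{ess\,sup}$ | polynomial (known) | polynomial (known) |
| $\rho_{\infty,c}$ | polynomial | polynomial |
| $\mathbb E$ | PSPACE-hard* | polynomial (known) |
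| standard measures | PSPACE-hard* | PSPACE-hard |
| $\lambda\mathbb E+(1-\lambda)\operatorname{ess\,inf}$ | PSPACE-hard* | NP-hard* |
| $\lambda\operatorname{ess\,sup}+(1-\lambda)\operatorname{ess\,inf}$ | NP-hard* | NP-hard* |

## 4. Main Results

### 4.1 The dichotomy

**Theorem 4.1.** *Fix a risk measure $\rho$ and one of the two kernel models.*

1. *If $\rho$ is an admissible envelope $\rho_{b,c}$, then, given $b$ and $c$ to precision $\varepsilon/2$, one can compute $\operatorname{opt}(\mathsf M)$ within $\varepsilon$ in time polynomial in the input size, $1/(1-\gamma)$ and $\log(1/\varepsilon)$.*
2. *Otherwise, approximating $\operatorname{opt}(\mathsf M)$ is NP-hard. For static kernels this holds with a constant $\varepsilon$ depending only on $\rho$.*

The same boundary governs the structure of policies, with no complexity assumption.

**Theorem 4.2.** *Fix $\rho$ and one of the two kernel models. The following are equivalent:*

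1. *$\rho$ is an admissible envelope.*
2. *Every instance has an optimal stationary policy.*
3. *In every instance, the supremum over Markov policies equals $\operatorname{opt}(\mathsf M)$.*

**Corollary 4.3.** *Assume $\mathsf P\ne\mathsf{NP}$, and let $\rho$ be concave or positively homogeneous. Then there is a fully polynomial approximation scheme for $\operatorname{opt}$ if and only if $\rho$ is $\operatorname{ess\,inf}$, $\operatorname{ess\,sup}$ or, for resampled kernels, $\mathbb E$.*

### 4.2 Three sources of hardness

Theorems 4.1 and 4.2 follow from three lower bounds. Each also provides an instance with a **memory gap**, meaning that the supremum over Markov policies is strictly below $\operatorname{opt}(\mathsf M)$.

The first source of hardness is learning. With static kernels, a state can act as a lock whose combination the policy must discover. The locks it has read record its moves in an interactive proof. Changing a move forces it to pay a toll twice, and nesting the construction amplifies this loss.

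**Theorem 4.4.** *Let kernels be static, and suppose that $\rho$ is not a function of $(\operatorname{ess\,inf},\operatorname{ess\,sup})$. There are constants $t_0<t_1$ such that distinguishing $\operatorname{opt}\ge t_1$ from $\operatorname{opt}\le t_0$ is PSPACE-hard. Some instance has a memory gap.*

*If $\rho$ is $\mathbb E$ or a standard measure, one can take $t_0=\varepsilon$ and $t_1=1-\varepsilon$ for any fixed $\varepsilon\in(0,1/2)$, with all returns in $[0,1]$.*

The second source is sensitivity to the spread of the return. Trajectories that reach the same uncertain state at the same time share its risk, so the spread can measure how well different trajectories agree. Nothing is known about the smoothness of $\rho$. We therefore use a telescoping argument to find a law at which $\rho$ detects a small change of spread.

**Theorem 4.5.** *Suppose that $\rho$ is not a function of $(\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup})$. In both kernel models, approximating $\operatorname{opt}$ is PSPACE-hard, and some instance has a memory gap.*

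The third source is a conflict between two of these three statistics. One statistic forces the policy to follow a prescribed rule, and the other then evaluates a satisfiability problem.

**Theorem 4.6.** *Suppose that $\rho$ is a function of $(\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup})$ but is not an envelope. In both kernel models and for every fixed rational $\gamma\in(0,1)$, approximating $\operatorname{opt}$ within some constant is NP-hard, and some instance has a memory gap.*

The instances for Theorems 4.5 and 4.6 are acyclic, and each uncertain state has a single action. Their priors are thus independent across state-action pairs as well.

### 4.3 Discussion

**Main takeaways.** Dynamic programming is essentially the only efficient method in this framework: every tractable criterion is a maximum of shifted criteria that have Bellman equations. Unless $\mathsf P=\mathsf{PSPACE}$, no state augmentation or other technique approximates the optimal value of a standard measure in polynomial time. The question about stationary policies has a negative answer when the initial state is given, and Theorem 4.2 lists all the exceptions.

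**Limitations and assumptions.** These are worst-case results, and they do not address special families such as pure Dirichlet priors. The PSPACE reductions use discount factors with $1/(1-\gamma)$ polynomial, not constant. The locks in Theorem 4.4 correlate the actions of one state. Theorem 4.5 uses a Turing reduction with an inverse-polynomial gap, so it does not exclude constant-accuracy algorithms for resampled kernels. We give no upper bound on the hard side, where $\rho$ need not be computable.

## 5. Conclusion

For priors that are independent across states, efficient approximation and stationary optimality hold for the same explicit family of risk measures. A new tractable model must therefore restrict the priors or the horizon, settle for weaker guarantees, or give up one of the axioms of Section 2.2. It remains open which risk measures can be approximated to every constant accuracy under resampled kernels.

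## A. Connection with Previous Work

**Structure of optimal policies.** The closest result to Theorem 4.2 is Theorem 4.9 of Benyamine et al. (2026b). For static kernels, and under one-sided continuity at constants, it shows that only $\operatorname{ess\,inf}$ and $\operatorname{ess\,sup}$ admit a stationary policy that is optimal for all initial distributions at once. Theorem 4.2 fixes the initial state, needs no continuity, and covers Markov policies and resampled kernels. The additional envelopes appear in this setting.

**Hardness.** Lower bounds are known for percentile optimization (Delage & Mannor, 2010), multi-model MDPs (Steimle et al., 2021) and non-rectangular robust MDPs (Wiesemann et al., 2013). Suilen & Pérez (2026) classify the exact complexity of the worst-case criterion. Each of these works treats one criterion, and the NP- and PSPACE-hardness results do not require independence across states.

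**Techniques.** Appendix C recasts the protocol of Shamir (1992) and Shen (1992). Its soundness argument through marginals resembles those for no-signalling provers (Ito et al., 2009). Recording choices in what an agent has learned is familiar from the Canadian traveler problem (Fried et al., 2013). Decomposing risk into elementary spreads goes back to Rothschild & Stiglitz (1970). Engelen et al. (2026) obtain hardness of regret from two policies that share uncertain transitions. Appendix F uses two kinds of histories of one policy in a similar way.

## B. Conventions and Slices

In the constructions, an *uncertain* state has finitely many listed rows, called *scenarios*, while a *chance* move has known probabilities. To obtain convex supports we finally set $p_0=\zeta/|\mathcal S|$ at each uncertain state and rescale the other probabilities. This *smoothing* changes the law of each $\tilde G^\pi$ by at most $\zeta$ in total variation.

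An instance is *layered* if each state other than an absorbing sink can be reached at only one time. We arrange this by inserting waiting states. In a layered instance the two kernel models give the same law of $\tilde G^\pi$. Moreover, $\tilde G^\pi$ is affine in each row, so its extremes are attained at listed scenarios. To *pay* $z$ at time $t$ means to give the reward $\gamma^{-t}z$. With $\gamma=1-1/(\text{depth}+1)$, the factor $\gamma^{-t}$ is at most 3.

Let $U$ be the uniform law on $[0,1]$. For rationals $m$, $\ell>0$ and $\kappa\in(0,1)$, the corresponding **slice** of $\rho$ is the function on laws $L$ on $[0,1]$ given by
$$F(L)=\rho(m+\ell\tilde X),\qquad \tilde X\sim\kappa U+(1-\kappa)L .$$
Let $d$ be the Lévy metric. It metrizes weak convergence. It is at most the Kolmogorov distance, hence at most the total variation distance, and it is at most $(\mathbb E|\tilde X-\tilde X'|)^{1/2}$ for any coupling.

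**Lemma B.1.**

1. *Every slice is monotone for $\le_{\rm st}$ and Lipschitz for $d$.*
2. *Take an instance, before smoothing, whose returns lie in $[0,1]$ for all kernels and policies. Let $L^\pi$ be the law of $\tilde G^\pi$. One can build an instance of $\mathcal M_c$ with the same policies and with objective $F(L^\pi)\pm O(\zeta)$.*
3. *If all slices are constant, then $\rho$ is a function of $(\operatorname{ess\,inf},\operatorname{ess\,sup})$. If all slices depend only on the mean of $L$, then $\rho$ is a function of $(\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup})$.*

*Proof.* The quantile function $Q$ of $\kappa U+(1-\kappa)L$ is $(1/\kappa)$-Lipschitz, with $Q(0)=0$ and $Q(1)=1$. Extend it by constants. A law on $[0,1]$ at Lévy distance less than $\epsilon$ has a quantile function $Q'$ with
$$Q(u-\epsilon)-\epsilon\le Q'(u)\le Q(u+\epsilon)+\epsilon .$$
Hence $\|Q-Q'\|_\infty\le(1+1/\kappa)\epsilon$. Mixing with $U$ does not increase Lévy distances and preserves $\le_{\rm st}$, which proves (1).

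For (2), add an uncertain root. With probability $1-\kappa$ its scenario leads to the given instance. Otherwise it leads to a state with $p_0=1$ and two rows, "pay 0" and "pay 1", whose return has law $U$. Rescale the rewards to apply $z\mapsto m+\ell z$ to the return. The bound above controls the effect of smoothing.

For (3), let $L$ have support exactly $[0,1]$. Its quantile function is continuous, so the quantile functions of $\kappa U+(1-\kappa)L$ converge to it uniformly as $\kappa\to0$. Thus, if $L,L'$ have support $[0,1]$ and agree under all slices, then $\rho$ agrees on their images under $z\mapsto m+\ell z$. This holds first for rational $m,\ell$, and then for real ones by the Lipschitz property. ∎

## C. Agreement Games

An **agreement game** $\Gamma$ has positions $1,\dots,n$ with explicitly listed option sets $O_i$. Each position is a *coin* or a *move*. Coins are independent and uniform on their option sets.

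A *strategy* assigns to each move $i$ a distribution $p_i$ on $O_i$, as a function of the earlier coins. At a coin, $p_i$ is the Dirac mass at its outcome. The strategy is *pure* if every $p_i$ is a Dirac mass.

The game has $J$ tests. Test $j$ names two positions $i_j\neq i'_j$ and sets $A_j\subseteq O_{i_j}$, $A'_j\subseteq O_{i'_j}$. Its *defect* is
$$d_j=|p_{i_j}(A_j)-p_{i'_j}(A'_j)| .$$

**Lemma C.1.** *For each fixed $\eta>0$, it is PSPACE-hard to distinguish the following cases.*

- *YES: some pure strategy has $d_j=0$ for all $j$ and all coin outcomes.*
- *NO: every strategy has $\mathbb P(\sum_jd_j\le1)\le\eta$.*

*Proof.* Start from a quantified 3-CNF formula with $k$ variables, each occurring at most five times. This form is obtained by replacing occurrences with innermost existential copies linked by equivalences.

The protocol of Shen (1992) works over a prime field $\mathbb F$ and has $O(k^2)$ rounds. In each round the prover sends a univariate polynomial $g$ of degree at most 5. The verifier checks $g(0)$ and $g(1)$ against its current claim, using at most one earlier coin. It then draws a public coin $z\in\mathbb F$ and takes $g(z)$ as its new claim. At the end it evaluates the arithmetized formula at the current coin values, clause by clause.

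The honest prover makes the verifier accept a true formula with probability 1. A false formula is accepted with probability $O(k^2/|\mathbb F|)$, which is at most $\eta/2$ for a field of polynomial size.

If it may reread coins, the verifier stores only $O(1)$ field elements. It is therefore an automaton with polynomially many states and $T$ steps, with transitions $s_t=\phi_t(s_{t-1},z_t)$. Each symbol $z_t\in\mathbb F$ is either sent by the prover or is the value of a coin specified in advance.

Create one move for each step $t$, with options $(s,z)$. At the first step, $s$ must be the initial state. At the last step, $\phi_T(s,z)$ must be accepting. Insert each coin just before the first step that reads it. There are two kinds of tests.

- For $t<T$ and each state $s'$, compare the event $\phi_t(s,z)=s'$ at step $t$ with the event $s=s'$ at step $t+1$.
- For each step that reads a coin and each $z'\in\mathbb F$, compare the event $z=z'$ with the event that this coin equals $z'$.

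For a true formula, the honest prover gives a pure strategy with no defect.

Conversely, fix a strategy and write $p_t$ for its distribution at step $t$. Consider the prover who, at step $t$ in state $s$, sends $z\sim p_t(\cdot\mid s)$, with an arbitrary choice if $s$ has mass zero. This prover uses only earlier coins.

Condition on all the coins, and compare the actual law of $(s_{t-1},z_t)$ with $p_t$ in total variation. Passing from one step to the next state marginal adds at most half the sum of the corresponding defects of the first kind. Appending a prover symbol adds nothing. Appending a coin adds at most the $p_t$-probability that $z$ differs from that coin, which is half the sum of the corresponding defects of the second kind.

Since $p_T$ is supported on accepting pairs, the verifier accepts with conditional probability at least $1-\frac12\sum_jd_j$. For a false formula this gives $\frac12\mathbb P(\sum_jd_j\le1)\le\eta/2$. ∎

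## D. Proof of Theorem 4.4

A *maze* is an undiscounted instance with static kernels, a finite product prior, and two absorbing states, *exit* and *dead*. Its value $\operatorname{val}(\mathsf N)$ is the supremum over policies of the probability of reaching the exit, averaged over the prior.

Associate two *clauses* with test $j$ of a game $\Gamma$:
$$\{(i_j,o):o\in A_j\}\cup\{(i'_j,o):o\notin A'_j\},\qquad \{(i_j,o):o\notin A_j\}\cup\{(i'_j,o):o\in A'_j\}.$$
A choice of one option per position meets both clauses exactly when $d_j=0$.

Given $\Gamma$, a maze $\mathsf N$ and an integer $K$, build a maze $\mathsf N'$ that starts at step 1 and has the following parts.

- **Step $i\le n$.** An option $o\in O_i$ is chosen, by chance at a coin and by the policy at a move. Chance then picks $k\in\{1,\dots,K\}$ uniformly, and the run moves to lock $(i,o,k)$.
- **Lock $(i,o,k)$.** This is an uncertain state whose scenario is a uniform secret in $\{1,\dots,K\}$. The action *read* leads to a state displaying the secret, and then to step $i+1$. The action *guess $g$* leads to the gate if $g$ is the secret, and to *dead* otherwise.
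- **Step $n+1$ (the toll).** Chance picks one of $K$ independent copies of $\mathsf N$. The exit of each copy leads to the gate.
- **Gate.** With probability $1/K$ the run exits. Otherwise chance picks one of the $2J$ clauses uniformly. The policy picks $(i,o)$ in that clause and any $k$, and the run moves to lock $(i,o,k)$. An empty clause leads to *dead*.

**Lemma D.1.** *If $\Gamma$ is a YES game, each policy for $\mathsf N$ yields a policy for $\mathsf N'$ with the same exit probability, whose expected absorption time is larger by $O(n+K)$. If $\Gamma$ is a NO game with parameter $\eta'$, then*
$$\operatorname{val}(\mathsf N')\le\operatorname{val}(\mathsf N)^2+\eta'+(2J+n+2)/K .$$

*Proof.* In the YES case, follow the pure strategy and read the $n$ locks encountered. Cross the toll with the given policy. Each clause then contains a lock that has been read, so the policy can always return to the gate.

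In the NO case, we bound the probabilities of five events.

(a) Call a guess *blind* if its lock has not been read. The first blind guess succeeds with probability $1/K$ and is otherwise fatal. So the run exits after a blind guess with probability at most $1/K$. From now on, consider runs without blind guesses. Such a run first reads one lock at each step and then enters the toll.

(b) Condition on all randomness other than the coins of this first pass. The options chosen then form a pure strategy, completed arbitrarily where the policy would guess blindly. They meet every clause with probability at most $\eta'$.

(c) Suppose that some clause is missed. At each visit to the gate, this clause is drawn with probability $(1-1/K)/(2J)$, and it forces another read. So the run exits before another read with probability at most $2J/(2J+K-1)\le 2J/K$.

(d) After that read, at position $i$ say, the run proceeds to step $i+1$. At each later step, the lock drawn is the one read in the first pass with probability at most $1/K$. Except with probability $n/K$, all these locks are unread, and the run must enter the toll a second time before it can exit.

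(e) The second toll uses the same copy as the first with probability $1/K$.

Outside these events, an exiting run crosses two distinct copies of $\mathsf N$ on its first two attempts. When a copy is first entered, its parameters are independent of the history. Each crossing therefore has conditional probability at most $\operatorname{val}(\mathsf N)$. ∎

Fix a rational $\eta\in(0,1/2)$. Take $\eta'=\eta/8$ and $K=\lceil8(2J+n+2)/\eta\rceil$. Start from the maze that exits at once with probability $1-\eta$ and otherwise dies, and apply the construction $\lceil4/\eta\rceil$ times. The result has polynomial size.

In the NO case, each application maps the value $a$ to at most $a^2+\eta/4$. This is at most $a-\eta/4$ for $a\in[\eta,1-\eta]$, and at most $\eta$ for $a\le\eta$. So the final value is at most $\eta$.

In the YES case, some policy exits with probability $1-\eta$, and its expected absorption time is at most a known polynomial $T$. Give reward 1 on entering the final exit and set $\gamma=1-\eta/T$. All returns lie in $[0,1]$. Since $\gamma^t\ge1-(1-\gamma)t$, we obtain
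$$\text{YES: }\ \mathbb E\tilde G^\pi\ge1-2\eta\ \text{ for some }\pi,\qquad\text{NO: }\ \mathbb E\tilde G^\pi\le\eta\ \text{ for all }\pi. \tag{1}$$
The corresponding laws are within Lévy distance $\sqrt{2\eta}$ of $\delta_1$ and $\delta_0$, respectively.

By Lemma B.1(3), some slice $F$ is not constant. By monotonicity, $F(\delta_1)>F(\delta_0)$. For small constants $\eta$ and $\zeta$, parts (1) and (2) of Lemma B.1 turn (1) into a constant gap.

The mean and the standard measures are weakly continuous at $\delta_0$ and $\delta_1$ among laws on $[0,1]$. For them, smoothing the maze directly gives the gap between $\varepsilon$ and $1-\varepsilon$.

For the memory gap, use a maze with a single lock. Reading displays the secret and returns to the lock, and a correct guess leads to the exit. A history-dependent policy exits surely. A Markov policy is at the lock at times $0,2,4,\dots$ until it guesses, so its guess is independent of the secret. It exits with probability at most $1/K$. For large $K$ and $\gamma$ close to 1, the estimates above separate the two values. ∎

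## E. Proof of Theorem 4.5

By Lemma B.1(3), some slice $F$ is not a function of the mean. There are two cases.

- **Averse case** ($\sigma=-1$): $F(L')\le F(L)$ whenever $L\le_{\rm cx}L'$. The inequality is strict for some pair, since otherwise $F(L)=F(\delta_{\operatorname{mean}L})$ for all $L$.
- **Seeking case** ($\sigma=+1$): $F(L')>F(L)$ for some $L\le_{\rm cx}L'$.

In both cases, some pair $L\le_{\rm cx}L'$ satisfies $\sigma[F(L')-F(L)]>0$. Write $S_{y,h}=\frac12(\delta_{y-h}+\delta_{y+h})$.

### E.1 Finding a detectable spread

**Lemma E.1.** *There are an integer $q$ and rationals $\lambda,c_0>0$ with the following property. Let $N,W$ be positive integers, let $h=1/(qN)$, and let $\xi\in[0,1/q]$ be rational. In time polynomial in $N$, $W$ and the size of $\xi$, one can list triples $(B,y,w)$ such that:*

- *$y\in[1/q,1-1/q]$ and $0<w\le1/W$;*
- *$B$ is a finitely supported measure on $[0,1]$ of mass $1-w$, with $B(\{y-\xi\})\ge\lambda h$;*
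- *at least one triple satisfies*
$$\sigma\big[F(B+wS_{y,h})-F(B+w\delta_y)\big]\ge c_0h^3/W. \tag{2}$$

*Proof.* By Strassen (1965), $L$ and $L'$ are the laws of a pair with $\mathbb E[\tilde X'\mid\tilde X]=\tilde X$. Partition the range of $\tilde X$ into small cells and approximate the conditional laws of $\tilde X'$. By continuity of $F$, we may assume that
$$L'=\sum_ip_iL_i,\qquad L=\sum_ip_i\delta_{\operatorname{mean}L_i},$$
where the sums are finite, each $L_i$ has finite support in $(0,1)$, and all data are rational.

Each $L_i$ is a rational mixture of laws that have the same mean and at most two atoms. Replace the Dirac masses of $L$ by these laws one at a time. Some replacement moves $F$ in the direction $\sigma$:
$$\sigma[F(B_0+w_0D)-F(B_0+w_0\delta_z)]>0 .$$
Here $D$ is supported on two points $0<a<a'<1$ and has mean $z\in(a,a')$. Let $q$ be a common denominator of $a,z,a'$.

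Let $D_t$ be the law at time $t$ of the simple random walk on $h\mathbb Z$, started at $z$ and absorbed at $a$ and $a'$. Its law at absorption is $D$, and its expected absorption time is at most $h^{-2}$. For $T=c_1h^{-2}$, the law $D_T$ is thus within $1/c_1$ of $D$ in total variation.

Let $R$ be uniform on the points $y-\xi$ with $y\in(a,a')\cap h\mathbb Z$. There are at most $1/h$ such points. Put
$$L_t^*=\lambda R+(1-\lambda)(B_0+w_0D_t).$$
For a small constant $\lambda$ and a large constant $c_1$, Lemma B.1(1) shows that $\sigma[F(L^*_T)-F(L^*_0)]$ is at least a positive constant.

Pass from $L^*_t$ to $L^*_{t+1}$ by spreading the walk's mass at one site after another, in $W$ equal portions per site. Each portion changes a law $B+w\delta_y$ into $B+wS_{y,h}$, with $B\ge\lambda R$ and $w\le1/W$. List these changes. There are at most $TW/h=c_1W/h^3$ of them, so one satisfies (2). ∎

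### E.2 Turning defects into spreads

Let $\Gamma$ be a game from Lemma C.1 with $\eta=1/2$. Put
$$\xi=\frac1{2qJ},\qquad h_1=\frac1{qnJ},\qquad h=\begin{cases}h_1/(2J)&\text{in the averse case,}\\ h_1&\text{in the seeking case.}\end{cases}$$
Take a triple $(B,y,w)$ from Lemma E.1, with $W$ to be chosen below. Set $x=y-\xi$, $w_1=\lambda h+w$ and $\beta=w/w_1$. For $t\in[0,1]$, define a layered gadget as follows.

1. The trajectory visits positions $i=1,\dots,n$. A coin is an uncertain state whose equally likely scenarios select the option $o$. At a move, the policy selects $o$. Chance then stops the trajectory with label $(i,o)$ with probability $1/(n-i+1)$. Otherwise the trajectory goes to the single state of position $i+1$.
2. A trajectory with label $(i,o)$ draws $j$ uniformly. It goes to lottery $(j,\pm)$ with probability $(1\pm t\,a_j(i,o))/2$. Here $a_j(i_j,o)=2\mathbf 1_{A_j}(o)-1$ and $a_j(i'_j,o)=\sigma(2\mathbf 1_{A'_j}(o)-1)$, and $a_j=0$ at all other positions.
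3. All trajectories reach the $2J$ lotteries at the same time. Each lottery is an uncertain state. With probability $\beta/(2J)$ it *fires* and pays $x+1/q$, and otherwise it pays $x$.

All payoffs lie in $[0,1]$. A policy induces a strategy, where $p_i$ is the conditional law of the option at position $i$ given the coins. Every pure strategy is induced by some policy. Put
$$\tau_j=\big(p_{i_j}(A_j)-\tfrac12\big)+\sigma\big(p_{i'_j}(A'_j)-\tfrac12\big).$$
Given the coins, label $(i,o)$ has probability $p_i(o)/n$. Lottery $(j,\pm)$ is therefore reached with probability $(1\pm2t\tau_j/n)/(2J)$. The expected return is $x$ if no lottery fires, and $y\pm th_1\tau_j$ if only lottery $(j,\pm)$ fires.

In the averse case, $|\tau_j|=d_j$. In the seeking case, $|\tau_j|\le1-d_j$, and $|\tau_j|=1$ for a pure strategy with no defect.

The full instance has an uncertain root. One group of scenarios pays constants, distributed according to the measure $B-\lambda h\delta_x$. The other scenarios have total probability $w_1$. They enter copies of the gadget, whose parameter $t$ has a prescribed law $\alpha$.

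Let $\Lambda^\pi$ be the law of $y\pm th_1\tau_j$, with the copy and the coins random, and with $j$ and the sign uniform. No lottery fires with probability at least $1-\beta$. Any given lottery fires alone with probability at least $(1-\beta)\beta/(2J)$. Conditionally on entering a gadget, the law of the return is thus within $\beta^2$ of $(1-\beta)\delta_x+\beta\Lambda^\pi$ in total variation.

We have $w_1(1-\beta)=\lambda h$ and $w_1\beta^2\le1/(\lambda hW^2)$. Applying Lemma B.1(2) with $\zeta=W^{-2}$ gives an instance whose objective is
$$F(B+w\Lambda^\pi)\pm e,\qquad e=O\big(1/(hW^2)\big), \tag{3}$$
uniformly in $\pi$. Let $\Delta=c_0h^3/W$.

### E.3 The averse case

Take $\alpha=\delta_1$. For every policy, $\Lambda^\pi\ge_{\rm cx}\delta_y$, and in a YES game some policy gives equality. So in a YES game the optimal value is $F(B+w\delta_y)\pm e$.

In a NO game, $\mathbb E\sum_jd_j\ge1/2$, so $\mathbb E|\tau_j|\ge1/(2J)$ for uniform $j$. Conditioning the symmetric variable $\pm\tau_j$ on its sign, with ties broken by a fair coin, gives $\Lambda^\pi\ge_{\rm cx}S_{y,h}$. The optimal value is then at most $F(B+wS_{y,h})+e$.

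For a triple satisfying (2), the YES and NO values differ by at least $\Delta-2e$. In this case we set $K=1$ for use in Section E.5.

### E.4 The seeking case

Here $F$ need not be monotone in the size of the spread, so we pass to a monotone envelope. For a law $\alpha$ on $[0,1]$, define
$$\Phi(\alpha)=\sup_{\alpha'\le_{\rm st}\alpha}F\Big(B+w\int S_{y,ht}\,\alpha'(dt)\Big),$$
where $\alpha'$ ranges over laws on $[0,1]$.

Modify the instance in two ways. Serve each atom of $\alpha$ by $W$ equally likely copies of the gadget. At the entry of each copy, add an action *skip* that sends the trajectory to a uniformly random lottery. Skipping with probability $1-z$ multiplies every $\tau_j$ in that copy by $z$. Equation (3) still holds, and the optimal value is at most $\Phi(\alpha)+e$.

In a YES game this bound is attained up to the error. Indeed, couple $t'\sim\alpha'$ with $t\sim\alpha$ so that $t'\le t$. Approximate the conditional law of $t'$ given $t$ by $W$ equally weighted atoms in $[0,t]$, within Kolmogorov distance $1/W$. Realize these atoms through the skipping probabilities of the $W$ copies, and otherwise follow the pure strategy. The added error is $O(w/W)$, which we absorb in $e$. So the optimal value is $\Phi(\alpha)\pm e$.

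Let $\tilde Z_1,\tilde Z_2,\dots$ be independent, each equal to $1-1/J$ with probability $1/(2J)$ and to 1 otherwise. Let $\alpha_k$ be the law of $\tilde Z_1\cdots\tilde Z_k$, with $\alpha_0=\delta_1$. It has at most $k+1$ atoms.

In a NO game, with probability at least $1/2$ some defect exceeds $1/J$. For uniform $j$ this gives $|\tau_j|\le_{\rm st}\tilde Z_1$ in every copy. The instance built with $\alpha_k$ therefore has optimal value at most $\Phi(\alpha_{k+1})+e$.

We have $\Phi(\alpha_0)\ge F(B+wS_{y,h})$. The mean of $\alpha_K$ is $(1-1/(2J^2))^K$. By Lemma B.1(1), some $K=O(J^2\log(2+1/\Delta))$ therefore gives
$$\Phi(\alpha_K)\le F(B+w\delta_y)+\Delta/2 .$$
For a triple satisfying (2), telescoping yields some $k<K$ with
$$\Phi(\alpha_k)-\Phi(\alpha_{k+1})\ge\Delta/(2K).$$

### E.5 The reduction

Choose $W=c_2h^{-7}$ with $c_2$ a large integer constant. Since $J\le1/h$, this makes $e\le\Delta/(100K)$. All parameters are polynomial in the size of $\Gamma$.

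Let $\Gamma_0$ be a trivial YES game with the same $n$ and $J$. For each listed triple and each $k<K$, query the oracle on the instances built from $\Gamma$ and from $\Gamma_0$, with accuracy $\Delta/(100K)$.

If $\Gamma$ is a YES game, the two answers always differ by at most $4\Delta/(100K)$. If it is a NO game, some pair of answers differs by at least $46\Delta/(100K)$. This proves PSPACE-hardness. The instances are layered, so the result holds in both kernel models.

For the memory gap, take the game with one binary coin followed by one binary move, and three identical tests that they agree. It is a YES game. A Markov policy cannot see the coin when it makes the move. With probability at least $1/2$, its defects then sum to at least $3/2$. Hence the NO bounds above apply to all Markov policies, and one of the listed instances has a memory gap. ∎

## F. Proof of Theorem 4.6

Write $\rho=f(\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup})$ on nonconstant variables. The function $f$ is defined on the cone $\mathcal C=\{x_1<x_2<x_3\}$. It commutes with adding a constant to all coordinates, and $f(x)\le x_3$. Moreover,
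$$f(x)-f(x')\le\max_i(x_i-x'_i). \tag{4}$$
To see this, realize $x$ by the piecewise linear quantile function through $(0,x_1)$, $(\theta,a)$, $(1-\theta,a)$ and $(1,x_3)$, with $a$ chosen to give mean $x_2$. Do the same for $x'$ and let $\theta\to0$, so that $a\to x_2$. In particular, $f$ is monotone and continuous.

### F.1 Corners

Let $\mathcal Z=\{x\in\mathcal C:f(x)\ge0\}$, and let $\mathbf e_i$ be the unit vectors. Coordinate $i$ is *tight* at $x\in\mathcal Z$ if $x-\theta\mathbf e_i\notin\mathcal Z$ for all $\theta>0$. A *corner* is a point of $\mathcal Z$ with two tight coordinates.

**Lemma F.1.** *If there is no corner, then $\rho$ is an envelope.*

*Proof.* We use two facts. If lowering a coordinate eventually leaves $\mathcal Z$ while staying in $\mathcal C$, it passes through a point where that coordinate is tight. A tight coordinate stays tight when other coordinates are lowered within $\mathcal Z$.

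Take $x\in\mathcal Z$ with $x_1<0$. Suppose that lowering $x_1$ makes it tight. Since there is no corner, we can then lower $x_2$, and afterwards $x_3$, arbitrarily close to $x_1$ while staying in $\mathcal Z$. This contradicts $f(x)\le x_3$. So among points with $x_1<0$, membership in $\mathcal Z$ does not depend on $x_1$. All points with $x_1\ge0$ lie in $\mathcal Z$.

Let $b$ be the infimum of the numbers $z$ such that every point of $\mathcal C$ with $x_2=z$ lies in $\mathcal Z$. Define $c$ in the same way with $x_3=z$. Both belong to $[0,\infty]$, because $f(x)\le x_3$. By monotonicity and continuity, $\mathcal Z$ contains every point with $x_1\ge0$, $x_2\ge b$ or $x_3\ge c$.

Conversely, take $x\in\mathcal Z$ with $x_1<0$. Lower $x_2$, lowering $x_1$ as needed to stay in $\mathcal C$. If the point never leaves $\mathcal Z$, then $x_3\ge c$. Otherwise the second coordinate becomes tight at some $z\le x_2$. The third can then be lowered arbitrarily close to $z$, so $b\le z\le x_2$.

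Thus $f\ge0$ exactly when $\max\{x_1,x_2-b,x_3-c\}\ge0$. Translation invariance shows that the two functions are equal. ∎

We may therefore fix a corner $x$. Name two of its tight coordinates $k$ and $l$, so that $(k,l)\in\{(2,1),(3,1),(2,3)\}$.

### F.2 The formula gadget

Let $\varphi$ be a CNF formula with three literals per clause. Let $\operatorname{sat}(\varphi)$ be the largest fraction of clauses satisfied by an assignment. By Håstad (2001), distinguishing $\operatorname{sat}(\varphi)=1$ from $\operatorname{sat}(\varphi)\le15/16$ is NP-hard.

Each uncertain state below has a *nominal* scenario. Its other scenarios have positive probabilities summing to at most $\zeta/|\mathcal S|$.

1. Chance draws a clause $C$ uniformly.
2. The state $C$ is uncertain. For each literal $z\in C$, one scenario moves surely to the state $(C,z)$. The nominal scenario moves to $(C,z)$ with probability $1/4$ for each positive literal $z\in C$. With the remaining probability it ends the run, paying $16$ if $l=1$ and $-16$ if $l=3$.
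3. The state $(C,z)$ pays $-1$ if $z$ is negative, and leads to the state of the variable of $z$.
4. A variable state is uncertain. The scenario *true* ends the run and pays 1. The nominal scenario *false* leads to a decision state for this variable, with actions *keep* and *switch*.
5. If $l=1$, *keep* enters a lottery that pays 3 (nominal) or 0, and *switch* pays 2. If $l=3$, *keep* pays 0, and *switch* enters a lottery that pays $-1$ (nominal) or 2.

Let $H^\pi\in[-16,16]$ be the expected payoff as a function of the scenarios. Write $H_1^\pi$, $H_2^\pi$ and $H_3^\pi$ for its minimum, its all-nominal value and its maximum.

A policy is described by its switching probabilities after each occurrence $(C,z)$. Let $u(\pi)\in[0,3]$ be the sum of these probabilities over positive occurrences, divided by the number of clauses.

**Coordinate $k$.** In the nominal scenarios, *keep* pays exactly 1 more than *switch*. When $l=1$, the nominal scenarios also attain the maximum. Indeed, the nominal clause scenario yields at least 4 and the others at most 3, and with the nominal lottery *false* pays more than *true*. In all three cases, therefore,
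$$H_k^\pi=a-u(\pi)/4 \tag{5}$$
for a rational $a$ that is easily computed from $\varphi$.

**Coordinate $l$.** The payoff $\pm16$ ensures that $H_l^\pi$ is attained with a literal scenario at every clause. It is also attained with the non-nominal lottery scenario, where *keep* pays 0 and *switch* pays 2.

Call a policy *honest* if it switches exactly after negative occurrences. Its payoff from $(C,z)$ is then 1 if the variable scenarios make $z$ true, and 0 otherwise. So its value $H^\pi_l$ equals
$$v=\begin{cases}\operatorname{sat}(\varphi)&\text{if }l=3,\\ 1-\operatorname{sat}(\varphi)&\text{if }l=1.\end{cases}$$
For $l=1$, the minimum is the least fraction of clauses whose literals are all true, and negating the assignment gives the formula.

In these scenarios, a policy can gain over the honest one only by switching after positive occurrences. Hence
$$H_l^\pi\le v+2u(\pi)\quad\text{for every }\pi. \tag{6}$$
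Let $v_0=1$ if $l=3$ and $v_0=1/16$ if $l=1$. Distinguishing $v\ge v_0$ from $v\le v_0-1/16$ is NP-hard or coNP-hard.

### F.3 Placing the gadget at the corner

Add an uncertain root with scenarios $i=1,2,3$, of which the second is nominal. Scenario $i$ enters the gadget, through one common state, with probability $\theta_i$. Otherwise it pays a constant, chosen so that the expected return is
$$x_i+\theta_i(H^\pi-a_i).$$
Here $a_k=a$ and $a_l=v_0$, and $\theta_i=0$ for the remaining coordinate. To keep the data rational, replace $x$ by a rational point within $\zeta$.

Take $\theta_k,\theta_l>0$ small enough that the ranges of the three scenarios are disjoint. The minimum of the return then comes from scenario 1 and the maximum from scenario 3. The mean is within $O(\zeta)$ of the all-nominal value. By (4) and (5), the objective equals
$$f\Big(x-\tfrac14\theta_ku(\pi)\,\mathbf e_k+\theta_l(H_l^\pi-v_0)\,\mathbf e_l\Big)\pm O(\zeta).$$
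If $v\ge v_0$, the honest policy obtains at least $f(x)-O(\zeta)$.

Now consider any policy with
$$H_l^\pi\le v_0-1/16+4u(\pi). \tag{7}$$
Treating $u(\pi)\le1/128$ and $u(\pi)>1/128$ separately, its objective is at most
$$\max\Big\{f\big(x-\tfrac{\theta_l}{32}\mathbf e_l\big),\ f\big(x-\tfrac{\theta_k}{512}\mathbf e_k\big)+12\theta_l\Big\}+O(\zeta).$$
Fix $\theta_k$ first and then take $\theta_l$ small. Since both coordinates are tight, the maximum is strictly below $f(x)$. A small constant $\zeta$ preserves this gap.

If $v\le v_0-1/16$, every policy satisfies (7), by (6). This proves hardness within a constant. The instance is layered and has constant depth, so the argument applies to both kernel models and any fixed $\gamma$.

For the memory gap, take $\varphi=(z_1\vee z_2\vee z_3)\wedge(\neg z_1\vee\neg z_2\vee\neg z_3)$ and set $v_0=v$. The policy that always keeps has $H^\pi_l=v-1/2$. A Markov policy has one switching probability per variable, and each is at most $2u(\pi)$. So every Markov policy satisfies $H_l^\pi\le v-1/2+4u(\pi)$, and hence (7). The honest policy does strictly better. ∎

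## G. Proofs of Theorems 4.1 and 4.2 and Corollary 4.3

**Admissible envelopes.** We use Theorems 4.1 and 4.4 and Proposition 4.2 of Benyamine et al. (2026a). They apply to $\operatorname{ess\,inf}$ and $\operatorname{ess\,sup}$ in both kernel models, and to $\mathbb E$ for resampled kernels. In these cases every instance of $\mathcal M_c$ has an optimal stationary policy, and the optimal value is the fixed point of a Bellman operator that is a $\gamma$-contraction.

In our encoding, a Bellman update at a state is a matrix game over the listed rows, a finite maximum, or a nominal update with the mean row. Value iteration with rounding therefore runs within the claimed time.

The supremum over policies commutes with the maximum that defines $\rho_{b,c}$. So $\operatorname{opt}(\mathsf M)$ is the largest of at most three shifted optimal values, and the corresponding stationary policy is optimal. This proves Theorem 4.1(1) and the implication (1)⇒(2) of Theorem 4.2. The implication (2)⇒(3) is immediate.

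**All other measures.** Suppose that $\rho$ is not an admissible envelope. For resampled kernels, Theorem 4.5 or Theorem 4.6 applies.

For static kernels, Theorem 4.4 applies unless $\rho$ is a function of $(\operatorname{ess\,inf},\operatorname{ess\,sup})$. In that case $\rho$ is not an envelope at all. Indeed, an envelope $\rho_{b,c}$ that does not depend on the mean equals $\rho_{\infty,c}$, as one sees by letting the mean decrease to the essential infimum. So Theorem 4.6 applies.

In every case we obtain the claimed hardness and an instance with a memory gap. This proves Theorem 4.1(2) and the implication (3)⇒(1).

**Corollary 4.3.** For an envelope, the map $t\mapsto\rho_{b,c}(t\tilde X)$ is convex on $[0,\infty)$ and vanishes at 0. A concave envelope is therefore positively homogeneous. A positively homogeneous envelope equals $\lim_{t\to\infty}\rho_{b,c}(t\tilde X)/t$, which is $\operatorname{ess\,inf}\tilde X$, $\mathbb E\tilde X$ or $\operatorname{ess\,sup}\tilde X$. The corollary now follows from Theorem 4.1. ∎
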